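# The sample complexity of selling two goods

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mechanism for selling two goods to one buyer is a menu of priced lotteries, and it is $\varepsilon$-optimal if no other menu earns more than $\varepsilon$ in additional expected revenue. This article determines how well a menu can be chosen from $n$ independent samples of the buyer's values, which may have any joint distribution on $[0,1]^2$. The minimax loss in revenue is of exact order $(\log(n)/n)^{1/2}$. Equivalently, $\Theta(\varepsilon^{-2}\log(1/\varepsilon))$ samples are necessary and sufficient to find an $\varepsilon$-optimal menu, so the second good costs precisely one logarithmic factor. The rate is attained in polynomial time, by computing a menu that is optimal for the sample and lowering all prices by a common factor.

## 1 Introduction

A seller who wants to maximize revenue rarely knows the distribution of the buyer's values and has to rely on past observations. For one good, this statistical problem is well understood. A single posted price is optimal (Myerson, 1981), and for values in $[0,1]$ the number of samples needed to come within $\varepsilon$ of the optimal revenue is of order $\varepsilon^{-2}$. See Cole and Roughgarden (2014), Huang et al. (2018) and Guo et al. (2019) for this and for more general single-parameter problems. With two goods, an optimal menu may need infinitely many lotteries (Daskalakis et al., 2013), and raising the buyer's values may lower the optimal revenue (Hart and Reny, 2015). Much of the literature therefore restricts the mechanisms (Morgenstern and Roughgarden, 2016), or assumes that the values are independent (Gonczarowski and Weinberg, 2021) or follow a graphical model (Brustle et al., 2020). For unrestricted mechanisms and distributions, Dughmi et al. (2014) showed that the sample size must grow exponentially with the number of goods.

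These results leave open how the sample size depends on $\varepsilon$ when there are just two goods. Menus with $O(\varepsilon^{-4})$ entries suffice for $\varepsilon$-optimality (Hart and Nisan, 2019; see also Gonczarowski, 2018), so the counting argument of Dughmi et al. (2014) gives a bound of $\varepsilon^{-6}$, up to logarithms. A better bound follows from the fact that an optimal menu, after a discount, loses only $O(d^{1/2})$ when the distribution moves by $d$ in Wasserstein distance (Hart and Nisan, 2025). Together with the convergence rate of planar empirical measures, this gives $O(\varepsilon^{-4}\log(1/\varepsilon))$ samples. To the author's knowledge, this and the lower bound $\varepsilon^{-2}$ inherited from one good are the best bounds in the literature. The present article closes the gap, and neither bound turns out to be sharp.

Let $\mathcal Q\subseteq[0,1]^2$ be a compact set of allocations with $0\in\mathcal Q$. The main case is the additive buyer, $\mathcal Q=[0,1]^2$. A unit-demand buyer corresponds to the additional constraint $q_1+q_2\le1$. A *menu* is a compact set $M\subseteq\mathcal Q\times[0,2]$ containing the entry $(0,0)$. A buyer with values $x\in[0,\infty)^2$ selects an entry $(q,p)\in M$ that maximizes $\langle q,x\rangle-p$, with ties resolved in favour of the highest price. This price is denoted by $p_M(x)$. For a distribution $P$ on $[0,1]^2$, write $Pf=\int f\,dP$ and
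$$
\operatorname{Rev}(M,P)=Pp_M,\qquad \operatorname{Rev}(P)=\sup_M\operatorname{Rev}(M,P).
$$
By the taxation principle, $\operatorname{Rev}(P)$ is the optimal revenue over all incentive compatible and individually rational mechanisms. The main result is that, for the additive buyer and $n\ge2$,
$$
\inf_{\tilde M}\ \sup_P\ \big\{\operatorname{Rev}(P)-\mathbb E\operatorname{Rev}(\tilde M,P)\big\}\ \asymp\ r_n,\qquad r_n=\Big(\frac{\log n}{n}\Big)^{1/2},
$$
where the infimum is over all rules that construct a menu from $n$ samples of $P$. The upper bound holds for every $\mathcal Q$. Here and below, $c$, $C$ and the constants implicit in $\lesssim$ and $\asymp$ are positive and absolute.

The rate $r_n$ is that of the matching theorem of Ajtai et al. (1984), which concerns Lipschitz functions on the square. Payment functions can be discontinuous, and even bounded coordinatewise monotone functions have the slower rate $\log(n)^{3/4}n^{-1/2}$ (Leighton and Shor, 1989). The property used here is that the payment is a directional derivative of a convex function, a consequence of the convexity of the buyer's utility (Rochet, 1987). After a partial Legendre transform, this function is approximated on an adaptive dyadic partition, in the manner of Birman and Solomjak (1967). The local corrections satisfy a square function estimate related to those of Dorronsoro (1985) and Tolsa (2009), which is responsible for the exponent $1/2$ of the logarithm. The lower bound adapts the truncation argument of Ambrosio et al. (2019) for the matching problem from first to second derivatives.

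## 2 Estimation

Let $X_1,\dots,X_n$ be independent with distribution $P$, and let $P_n$ be their empirical distribution. The first step is to maximize $\sum_ip_i$ over $(q_1,p_1),\dots,(q_n,p_n)\in\mathcal Q\times[0,2]$, subject to
$$
\langle q_i,X_i\rangle-p_i\ \ge\ \max\{0,\ \langle q_j,X_i\rangle-p_j\},\qquad i,j=1,\dots,n. \tag{1}
$$
For additive and unit-demand buyers, this is a linear program with $3n$ variables and $O(n^2)$ constraints. Take any solution, selected measurably, and let $\hat M$ consist of its entries and $(0,0)$.

Sampled buyers are often indifferent between several entries of $\hat M$, so a buyer with almost the same values may pay much less. The usual remedy is a proportional discount, which makes expensive entries relatively more attractive (Balcan et al., 2005; Madarász and Prat, 2017). For a menu $M$ and $s\ge0$, define
$$
M_s=\{(q,e^{-s}p):(q,p)\in M\}.
$$
The estimator is $\hat M_s$ with $s=r_n$. It is a menu, and hence exactly incentive compatible. The analysis uses only the following two properties. All proofs are given in the appendix.

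**Proposition 2.1.**

(i) *For every menu, $p_{M_s}(x)=e^{-s}p_M(e^sx)$, and $p_M(e^sx)$ is nondecreasing in $s$.*

(ii) *The function $F(s)=P_np_{\hat M}(e^s\,\cdot)$ satisfies $F(0)=\operatorname{Rev}(P_n)$ and $F(0)\le F(s)\le F(0)+2s$ for $s\ge0$.*

Thus, although individual payments may jump, optimality forces their average to satisfy a one-sided Lipschitz condition along rays.

## 3 Rates of convergence

Write $x=(\theta,1-\theta)/|t|$ with $t<0$. The buyer then maximizes $\theta q_1+(1-\theta)q_2+tp$. The maximum is convex in $z=(\theta,t)$, and its right-hand derivative in $t$ is the payment. This leads to a question about convex functions alone.

Let $\mathcal U$ be the class of convex, $5$-Lipschitz functions on $\mathbb R^2$. Write $\partial U$ for the right-hand derivative in $t$, and let $\mathbf v=(0,1)$. Let $\sigma_1,\sigma_2,\dots$ be independent uniform signs. For a number $c_n\ge n^{-1/2}$, consider the following condition.

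**(A)** There are functions $f_{U,\eta}$ on $[-1,1]^2$, indexed by $U\in\mathcal U$ and $\eta\in[1/n,1]$, with
$$
\partial U(z)\le f_{U,\eta}(z)\le\partial U(z+\eta\mathbf v)+\eta \tag{2}
$$
and with the following property. For every list of at most $n$ points $z_i\in[-1,1]^2$, there is a function $\Xi\ge0$ of the signs such that $\mathbb E\,\Xi^2\le c_n^2$ and, simultaneously for all $U$ and $\eta$,
$$
\Big|\frac1n\sum_i\sigma_if_{U,\eta}(z_i)\Big|\le\Xi\,\rho^{1/2},\qquad
\rho=1+\sup_{w\ge\eta}\frac1{nw}\sum_i\big[\partial U(z_i+w\mathbf v)-\partial U(z_i)\big]. \tag{3}
$$

The quantity $\rho$ is a one-sided Lipschitz constant of the kind provided by Proposition 2.1 (ii). The next result converts (A) into a guarantee for the revenue.

**Proposition 3.1.** *If (A) holds, then for all $\mathcal Q$, $P$ and $s>0$,*
$$
\mathbb E\operatorname{Rev}(P_n)-C\Big(s+\frac{c_n^2}{s}\Big)\le\mathbb E\operatorname{Rev}(\hat M_s,P)\le\operatorname{Rev}(P)\le\mathbb E\operatorname{Rev}(P_n).
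$$

**Theorem 3.2.** *For every $n\ge2$, condition (A) holds with $c_n=Cr_n$. Consequently, for all $\mathcal Q$ and $P$,*
$$
\operatorname{Rev}(P)-\mathbb E\operatorname{Rev}(\hat M_{r_n},P)\le Cr_n,\qquad
0\le\mathbb E\operatorname{Rev}(P_n)-\operatorname{Rev}(P)\le Cr_n .
$$

No regularity of $P$ is required. It may have atoms or be concentrated on a curve. The logarithm cannot be removed by any other method.

**Theorem 3.3.** *Let $\mathcal Q=[0,1]^2$. For all sufficiently large $n$ and every, possibly randomized, rule $\tilde M$ based on $n$ samples, there is a finitely supported $P$ such that*
$$
\mathbb P\big(\operatorname{Rev}(P)-\operatorname{Rev}(\tilde M,P)\ge cr_n\big)\ge1-\frac{C}{\log n}.
$$

The loss in revenue is nonnegative, and a rule may ignore part of its sample, so the two theorems give the minimax rate stated in the introduction. With Markov's inequality, they also show that the sample complexity is $\Theta(\varepsilon^{-2}\log(1/\varepsilon))$ as $\varepsilon\to0$, whether $\varepsilon$-optimality is required in expectation or with probability $2/3$.

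## 4 Discussion

The estimator is the same one that the square-root continuity bound suggests, except for the size of the discount. That bound leads to a discount of order $r_n^{1/2}$, whereas Proposition 3.1 shows that order $r_n$ is enough. No restriction on the number of menu entries is needed to prevent overfitting.

The constants in Theorem 3.2 come partly from a compactness argument and are not explicit. The proof uses that a partial Legendre transform in the plane is concave in one scalar variable and convex in the other, so it is specific to two-dimensional values. The distributions in Theorem 3.3 are correlated, and the theorem does not assert that the logarithm is necessary for independent values or for a unit-demand buyer.

## Appendix A. Concave–convex functions

Let $V(\theta,\tau)$ be continuous on $\mathbb R^2$, strictly concave in $\theta$, and convex and differentiable in $\tau$. Put $S=\partial_\tau V$. The distributional derivatives $a=-\partial_\theta^2V$ and $b=\partial_\tau^2V$ are nonnegative measures. Lebesgue measure is denoted by $m$.

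The *defect* of a convex or concave function $\phi$ on an interval $I$, with endpoints $y_\pm$ and midpoint $y_0$, is
$$
|\phi(y_-)+\phi(y_+)-2\phi(y_0)|=\int\operatorname{dist}(y,I^c)\,|\phi''|(dy).
$$
On $I$, the function differs from its chord by at most the defect.

Let $R=I\times J$ be a half-open rectangle with $|I|=\ell$ and $|J|=\delta$. Write $kI$ for the concentric interval of length $k\ell$, put $R^*=3I\times3J$, and let $\tau_R$ be the right endpoint of $J$. Define
$$
\alpha=\frac1{3\delta}\int_{R^*}\operatorname{dist}(\theta,(3I)^c)\,da,\qquad
\beta=\frac1{3\ell}\int_{R^*}\operatorname{dist}(\tau,(3J)^c)\,db,\qquad h=\alpha+\beta,\qquad w=\frac h\delta .
$$
Thus $\alpha$ and $\beta$ are the average defects of $V$ on $R^*$ in the two directions. The argument $R$ is added to these symbols where necessary. The two *children* of $R$ are obtained by bisecting $J$ if $\beta\ge54\alpha$, and by bisecting $I$ otherwise.

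**Lemma A.1.**

(i) *There is a polynomial $\Pi\in\operatorname{span}\{1,\theta,\tau,\theta\tau\}$ with $|V-\Pi|\lesssim h$ on $R^*$. The affine function $\mu_R(\theta)=\partial_\tau\Pi$ satisfies $|S-\mu_R|\lesssim w$ on the closure of $3I\times2J$.*

(ii) *If $\beta\ge54\alpha$, then $S(\theta,\cdot)$ increases by at least $cw$ across $3J$, for every $\theta\in I$.*

(iii) *Passing to a child at most doubles $\alpha$ and $\beta$. The $2^k$ rectangles $R'$ obtained by $k$ rounds of bisection of $I$ satisfy $\sum\alpha(R')\le9\cdot2^{-k}\alpha(R)$. The same holds for $\beta$ and bisection of $J$.*

*Proof.* (i) Rescale $R^*$ to the unit square. By Markov's inequality, the intervals $[0,\frac18]$, $[\frac14,\frac38]$, $[\frac58,\frac34]$, $[\frac78,1]$ contain points $\tau_1,\dots,\tau_4$ at which $V(\cdot,\tau_k)$ has defect at most $8h$. Choose $\theta_1,\dots,\theta_4$ likewise, and let $\Pi$ interpolate $V$ on $\{\theta_1,\theta_4\}\times\{\tau_1,\tau_4\}$.

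On each of the eight lines $\theta=\theta_k$ and $\tau=\tau_k$, the function $V-\Pi$ is within $8h$ of an affine function. Hence it is $O(h)$ on the four outer lines, and then also on the inner ones, each of which crosses two outer lines. Given any $\tau$, one of the pairs $(\tau_1,\tau_2)$ and $(\tau_3,\tau_4)$ lies on one side of it. A convex function lies above the extensions of its chords, so $V-\Pi\ge-Ch$ everywhere. Concavity in $\theta$ gives $V-\Pi\le Ch$ in the same way. In the original coordinates, $S$ lies between the left and right difference quotients of $V$ with step $\delta/2$, which gives the second assertion.

(ii) Choose $\tau_1\in J$ at which the defect of $V(\cdot,\tau_1)$ on $3I$ is at most $3\alpha$. Let $u(\theta)\ge0$ be the amount by which the chord of $V(\theta,\cdot)$ over $3J$ exceeds $V(\theta,\tau_1)$ at $\tau_1$. Since $\tau_1$ lies in the middle third, $u(\theta)$ is at least one third of the defect of $V(\theta,\cdot)$. So $\sup_{3I}u\ge\beta/3$.

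Replacing $V(\cdot,\tau_1)$ by its chord over $3I$ turns $u$ into a concave function $\tilde u$ with $u\le\tilde u\le u+3\alpha$. On the middle third of an interval, a nonnegative concave function is at least one third of its supremum. Thus $u\ge\beta/9-3\alpha\ge\beta/18\gtrsim h$ on $I$. Finally, $u(\theta)$ is at most $3\delta$ times the increase of $S(\theta,\cdot)$ across $3J$.

(iii) The first assertion follows from the definitions, because $(R')^*\subseteq R^*$. For $k\ge1$, the sum of the functions $\operatorname{dist}(\theta,(3I')^c)$ is at most $\frac92\,2^{-k}\ell$ and vanishes outside $2I$. On $2I$ one has $\operatorname{dist}(\theta,(3I)^c)\ge\ell/2$. The argument for $\beta$ is identical. ∎

Let $\mathcal P_k(R)$ be the partition of $R^*$ obtained by cutting both sides into $2^k$ equal parts. With the convention $0/0=0$, define
$$
d_k(R)=\sum_{T\in\mathcal P_k(R)}\Big(\Big|\frac{a(T)}{a(R^*)}-4^{-k}\Big|+\Big|\frac{b(T)}{b(R^*)}-4^{-k}\Big|\Big),\qquad
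\kappa(R)=\sum_{k\ge1}2^{-k}d_k(R).
$$
This measures how far $V$ is from being quadratic. If $\phi$ is $1$-Lipschitz after rescaling $R^*$ to the unit square, and $\int_{R^*}\phi\,dm=0$, then telescoping the averages of $\phi$ over the partitions $\mathcal P_k(R)$ gives
$$
\Big|\int_{R^*}\phi\,da\Big|\lesssim\kappa(R)\,a(R^*),\qquad\Big|\int_{R^*}\phi\,db\Big|\lesssim\kappa(R)\,b(R^*). \tag{4}
$$

Fix a smooth, nonnegative, nonzero weight with compact support in the open unit square. Let $Q_R$ be the least squares approximation of $V$ by a polynomial of degree at most two, with this weight rescaled to $R$. Call $R$ *balanced* if $10\le\beta/\alpha\le300$.

**Lemma A.2.** *There are absolute constants $0<\kappa_1\le\kappa_0<1$ with the following properties. Call $R$ regular if it is balanced and $\kappa(R)\le\kappa_0$.*

(i) *If $\kappa(R)\le\kappa_0$, then passing to a child multiplies $\beta/\alpha$ by a factor in $[3,5]$ when $I$ is bisected, and by a factor in $[\frac15,\frac13]$ when $J$ is bisected.*

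(ii) *If $R$ is regular, then $L_R=\partial_\tau Q_R$ satisfies, on $R$,*
$$
\partial_\tau L_R\ge cw/\delta,\qquad|L_R-S|\le w,\qquad L_R(\theta,\tau)\le S(\theta,\tau_R+\delta/4).
$$

(iii) *If $R$ is balanced and $\kappa(R)\le\kappa_1$, then each child $R'$ is regular, and $|L_{R'}-L_R|\lesssim\kappa(R)w(R)$ on $R'$.*

*Proof.* The statements are invariant under rescaling the two variables, multiplying $V$ by a positive constant, and subtracting $\Pi$. So assume that $R$ is the unit square, $h=1$, and $|V|\le C$ on $R^*$.

Consider any sequence of such functions with $\kappa(R)\to0$. The normalized restrictions of $a$ and $b$ to $R^*$ converge weakly to the uniform distribution. Hence $\alpha(R')/\alpha(R)$ and $\beta(R')/\beta(R)$ converge to their values for Lebesgue measure, which are $1/4$ in the bisected direction and $1$ in the other. This proves (i). Weak convergence also gives $d_k(R')\to0$ for each $k$, so $\kappa(R')\to0$. Since $\alpha,\beta\le1$, it shows in addition that $a(R^*)+b(R^*)\le C$ whenever $\kappa(R)$ is small enough.

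Suppose that $R$ is also balanced along the sequence. Uniformly bounded functions that are separately concave and convex are uniformly Lipschitz on compact subsets of the interior of $R^*$. A subsequence therefore converges locally uniformly. The limit has constant derivatives $\partial_\theta^2$ and $\partial_\tau^2$, so it is a quadratic polynomial. Its derivative $\partial_\tau^2$ is at least an absolute positive constant, since $\beta\ge10/11$. The polynomials $Q_R$ converge to this limit, and by convexity $S$ converges locally uniformly to its $\tau$-derivative. The inequalities in (ii) thus hold eventually along the subsequence, which proves (ii) by contradiction.

By (i), the children of a regular rectangle are balanced. As $\kappa(R)\to0$ implies $\kappa(R')\to0$, the first assertion of (iii) holds for sufficiently small $\kappa_1$.

Each coefficient of $Q_{R'}-Q_R$ equals $\int V\phi\,dm$, where $\phi$ is one of finitely many smooth functions that have compact support in the interior of $R$ and are orthogonal to all quadratic polynomials. Choose $\chi_0,\chi_1\in C_c^\infty(0,1)$ with $\int\theta^j\chi_k\,d\theta=\mathbf 1\{j=k\}$ for $j,k\in\{0,1\}$, and put $u_k(\tau)=\int\theta^k\phi\,d\theta$. Then $\phi-\chi_0u_0-\chi_1u_1$ has vanishing moments of order zero and one in $\theta$, and each $u_k$ has vanishing moments of order zero and one in $\tau$. Integrating twice gives
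$$
\phi=\partial_\theta^2\phi_1+\partial_\tau^2\phi_2
$$
with smooth $\phi_1,\phi_2$ compactly supported in the interior of $R$. Testing against $\theta^2$ and $\tau^2$ shows that both have integral zero. By (4),
$$
\Big|\int V\phi\,dm\Big|=\Big|\int\phi_2\,db-\int\phi_1\,da\Big|\lesssim\kappa(R).\qquad∎
$$

Let $R_0=[-8,8)^2$. Dyadic rectangles are products of intervals $-8+16\cdot2^{-j}[k,k+1)$ with $j\ge0$ and $k\in\mathbb Z$. Put $\Phi(T)=a(T)^{3/4}b(T)^{1/8}m(T)^{1/8}$.

**Lemma A.3.** *For each integer $i\ge0$, the sum of $\Phi(R^*)\kappa(R)^2$ over all dyadic $R\subseteq R_0$ with $\delta=2^i\ell$ is at most $C\Phi(R_0^*)$.*

*Proof.* Restrict $a$, $b$ and $m$ to $R_0^*$. This does not alter the sum. For $x,y,z\ge0$, the inequality between arithmetic and geometric means gives $x^{3/4}y^{1/8}z^{1/8}\le x/2+\sqrt{xy}/4+\sqrt{xz}/4$, that is,
$$
\tfrac34x+\tfrac18y+\tfrac18z-x^{3/4}y^{1/8}z^{1/8}\ge\tfrac18(\sqrt x-\sqrt y)^2+\tfrac18(\sqrt x-\sqrt z)^2 .
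$$
Apply this to the normalized masses of $T\in\mathcal P_k(R)$ and sum over $T$. The $\ell^1$ distance of two probability vectors is at most twice the $\ell^2$ distance of their square roots. Hence, for $R\subseteq R_0$,
$$
\Phi(R^*)-\sum_{T\in\mathcal P_k(R)}\Phi(T)\ \gtrsim\ \Phi(R^*)\,d_k(R)^2 .
$$
For all other $R$, the left side is nonnegative by Hölder's inequality.

Let $\Sigma_j$ be the sum of $\Phi(R^*)$ over all dyadic rectangles in the plane with $\delta=2^i\ell=16\cdot2^{-j}$. Every point lies in nine of the sets $R^*$, so $\Sigma_j\le9\Phi(R_0^*)$, again by Hölder's inequality. The halves of the tripled dyadic intervals of one level are exactly the tripled dyadic intervals of the next level, each occurring once. Summing the last display over $R$ and $j$ therefore yields
$$
\sum_R\Phi(R^*)d_k(R)^2\lesssim\sum_{j\ge0}(\Sigma_j-\Sigma_{j+k})\le9k\,\Phi(R_0^*).
$$
The claim follows from $\kappa^2\le\sum_k2^{-k}d_k^2$. ∎

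## Appendix B. Proofs of theoretical results

### Proof of Proposition 2.1

The functions $\langle q,x\rangle-e^{-s}p$ and $\langle q,e^sx\rangle-p$ have the same maximizers in $M$, which gives the identity in (i). If $(q,p)$ is a maximizer for $s$ and $(q',p')$ is one for $s'>s$, adding the two optimality inequalities gives $(e^{-s}-e^{-s'})(p'-p)\ge0$.

The entries that $X_1,\dots,X_n$ select from any menu satisfy (1). Conversely, $X_i$ pays at least $p_i$ under $\hat M$. Thus $F(0)=\operatorname{Rev}(P_n)$. By (i), $F$ is nondecreasing and $e^{-s}F(s)=\operatorname{Rev}(\hat M_s,P_n)\le F(0)$. Hence $F(s)-F(0)\le(1-e^{-s})F(s)\le2s$. ∎

### Proof of Proposition 3.1

The second inequality holds by definition. The third holds because $\mathbb E P_np_M=Pp_M$ for each fixed menu. It remains to prove the first.

For $x\in[0,1]^2\setminus\{0\}$, let $j=j(x)\ge0$ be the integer with $1<2^j(x_1+x_2)\le2$, and set
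$$
z(x)=\Big(\frac{x_1}{x_1+x_2},\ -\frac{2^{-j}}{x_1+x_2}\Big)\in[0,1]\times(-1,-\tfrac12].
$$
For a menu $M$, the function
$$
U_j(\theta,t)=\max\{\theta q_1+(1-\theta)q_2+2^jpt:\ (q,p)\in M,\ 2^jp\le4\}
$$
belongs to $\mathcal U$, and $0\le\partial U_j\le4$. The omitted entries have negative value when $t\le-1/4$, so they are never maximizers there. Therefore, for $0\le w\le1/4$ and $z(x)=(\theta,t)$,
$$
2^{-j}\partial U_j(z(x)+w\mathbf v)=p_M(\lambda x),\qquad\lambda=\frac{|t|}{|t|-w}\in[1,e^{4w}]. \tag{5}
$$
For $\eta\in[4/n,1]$, define $f_{M,\eta}(x)=2^{-j}f_{U_j,\eta/4}(z(x))$ and $f_{M,\eta}(0)=0$. By (2) and (5),
$$
p_M(x)\le f_{M,\eta}(x)\le p_M(e^\eta x)+\eta. \tag{6}
$$

Draw $n$ pairs of points, all $2n$ points being independent with distribution $P$. Use the sign $\sigma_i$ to assign one point of the $i$th pair to the sample and the other to a second sample, with empirical distribution $\tilde P_n$. The two samples are independent. Write
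$$
F(s)=P_np_M(e^s\,\cdot),\qquad\tilde F(s)=\tilde P_np_M(e^s\,\cdot),\qquad G=F+\tilde F,
$$
and
$$
H(s,\eta)=1+\sup_{w\ge\eta}\frac{G(s+w)-G(s)}w .
$$

Condition on the pairs. For each $j$, apply (A) to the points $z(x)$, where $x$ ranges over the first members of the pairs with $j(x)=j$. Do the same for the second members. This gives variables $\Xi_j$ and $\Xi_j'$. By (5) and the bound $0\le\partial U_j\le4$, the corresponding values of $\rho$ for $(U_j,\eta/4)$ are at most $C2^jH(0,\eta)$. Hence, for all $M$ and $\eta$,
$$
|(P_n-\tilde P_n)f_{M,\eta}|\lesssim\Xi\,H(0,\eta)^{1/2},\qquad\Xi=n^{-1/2}+\sum_{j\ge0}2^{-j/2}(\Xi_j+\Xi_j'),
$$
and $\mathbb E\,\Xi^2\lesssim c_n^2$ by Minkowski's inequality. Apply this bound and (6) to $M_s$, where $0\le s\le1$. By Proposition 2.1 (i),
$$
\max\{F(s)-\tilde F(s+\eta),\ \tilde F(s)-F(s+\eta)\}\le C\big(\eta+\Xi\,H(s,\eta)^{1/2}\big). \tag{7}
$$

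As (7) holds for all menus simultaneously, one may take $M=\hat M$. Define
$$
\Gamma=\sup_{s>0}\frac{|\tilde F(s)-F(0)|}{s+\Xi^2/s}.
$$
This is finite, because the numerator is at most $2$ and $\Xi^2\ge1/n$. For the same reason, the ratio is at most $16$ if $s\le8/n$ or $s\ge1$.

Let $8/n<s<1$, $s'\in\{s/2,s\}$ and $w\ge s/2$. Proposition 2.1 (ii) and the definition of $\Gamma$ give
$$
G(s'+w)-G(s')\lesssim w+\Gamma(w+\Xi^2/s),
$$
so $H(s',s/2)\lesssim(1+\Gamma)(1+\Xi^2/s^2)$. Moreover,
$$
F(0)-\tilde F(s)\le F(s/2)-\tilde F(s),\qquad\tilde F(s)-F(0)\le\tilde F(s)-F(3s/2)+3s .
$$
Using (7) with $\eta=s/2$ in both inequalities, and $2\Xi\le s+\Xi^2/s$, yields
$$
|\tilde F(s)-F(0)|\lesssim(1+\Gamma)^{1/2}(s+\Xi^2/s).
$$
Thus $\Gamma\lesssim(1+\Gamma)^{1/2}$, and so $\Gamma\le C$. Taking expectations gives
$$
\mathbb E\tilde F(s)\ge\mathbb E\operatorname{Rev}(P_n)-C(s+c_n^2/s).
$$
Since $\tilde P_n$ is independent of $\hat M$, one has $\mathbb E\operatorname{Rev}(\hat M_s,P)=e^{-s}\,\mathbb E\tilde F(s)\ge\mathbb E\tilde F(s)-2s$. ∎

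### Proof of Theorem 3.2

By Proposition 3.1, it suffices to verify (A).

*Step 1: A tree of rectangles.* For $U\in\mathcal U$, put
$$
W(z)=U(z)+|z|^2/2,\qquad V(\theta,\tau)=\max_t\{\tau t-W(\theta,t)\}.
$$
The unique maximizer is $S(\theta,\tau)=\partial_\tau V$. It is nondecreasing and $1$-Lipschitz in $\tau$, and
$$
S(\theta,\tau)\le t\iff\tau\le\partial W(\theta,t)=\partial U(\theta,t)+t. \tag{8}
$$
The function $-V-\theta^2/2$ is obtained by minimizing a jointly convex function over $t$. It is convex and $5$-Lipschitz in $\theta$. So Appendix A applies, with $b\le m\le a$ and $a(R_0^*)\le C$. In particular, $\alpha\ge\frac94\ell^2$ and $\beta\le\frac94\delta^2$.

Consider the infinite tree of descendants of $R_0$. Each of its rectangles has the following properties.

(a) $\ell\le\delta$ and $\ell^2\le h\lesssim\delta^2$. In particular, $w\lesssim\sqrt h\lesssim\delta$.

(b) If $\delta<16$, then $S(\theta,\cdot)$ increases by at least $cw$ across $7J$, for every $\theta\in I$.

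(c) The oscillation of $S$ on $3I\times2J$ is at most $C\sqrt h$.

Indeed, $J$ is bisected only if $\delta^2\ge54\ell^2$, so $\ell\le\delta$ throughout. If $R$ is bisected in $J$, then $h\le2\beta\lesssim\delta^2$, and (b) follows from Lemma A.1 (ii). Otherwise $h\le55\alpha$. In that case let $R^-=I^-\times J^-$ be the last ancestor bisected in its second side. Lemma A.1 (iii) gives $h(R)\lesssim h(R^-)$. Since $I\subseteq I^-$, $|J^-|=2\delta$ and $3J^-\subseteq7J$, both claims are inherited from $R^-$. If there is no such ancestor, then $\delta=16$ and $h\lesssim\alpha(R_0)\lesssim1$.

For (c), choose $\tau\in J$ at which $V(\cdot,\tau)$ has defect at most $3\alpha$ on $3I$. Let $\theta_\pm$ be the endpoints of $3I$ and $t_\pm=S(\theta_\pm,\tau)$. Strong convexity of $W$, applied at the midpoint of $(\theta_-,t_-)$ and $(\theta_+,t_+)$, shows that this defect is at least $(t_+-t_-)^2/4$. So $|t_+-t_-|\lesssim\sqrt h$. Now (c) follows from Lemma A.1 (i), because $\mu_R$ is affine and $w\lesssim\sqrt h$.

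*Step 2: The square function estimate.* Put $\Lambda=\delta/\ell$. Let $\bar\kappa(R)=\kappa(R)$ if $R$ is balanced and $\kappa(R)\le\kappa_1$, and let $\bar\kappa(R)=1$ otherwise. The claim is that
$$
\sum_{R\text{ in the tree}}\bar\kappa^2\,h\,\Lambda^{1/4}\le C. \tag{9}
$$
One has $a(R^*)\ge2\alpha\Lambda$, $b(R^*)\ge2\beta/\Lambda$ and, by (a), $m(R^*)\gtrsim h/\Lambda$. Hence $\Phi(R^*)\gtrsim\min(\alpha,\beta)\Lambda^{1/2}$. Summing Lemma A.3 over $\Lambda=2^i$ gives
$$
\sum_{R\text{ in the tree}}\kappa^2\min(\alpha,\beta)\,\Lambda^{1/4}\lesssim\sum_{i\ge0}2^{-i/4}\lesssim1. \tag{10}
$$
This bounds the contribution of the balanced rectangles to (9), since they satisfy $\bar\kappa\lesssim\kappa$ and $h\lesssim\min(\alpha,\beta)$.

An unbalanced rectangle is of the first kind if $\beta<10\alpha$, and of the second kind if $\beta>300\alpha$. Decompose the rectangles of each kind into connected components of the tree. Within a component, all bisections are in the same direction, and $h$ is comparable to the defect in that direction. If $R_1$ is the top of the component, Lemma A.1 (iii) shows that the component contributes at most
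$$
C\sum_{k\ge0}2^{-k}2^{k/4}\,h(R_1)\Lambda(R_1)^{1/4}\lesssim h(R_1)\Lambda(R_1)^{1/4}.
$$
This is $O(1)$ if $R_1=R_0$. Otherwise the parent $R^-$ of $R_1$ is not of the same kind. By Lemma A.2 (i), this forces $\kappa(R^-)>\kappa_0$. For the first kind, $\beta(R^-)\ge10\alpha(R^-)$, so
$$
h(R_1)\lesssim\alpha(R_1)\le2\alpha(R^-)\lesssim\min(\alpha(R^-),\beta(R^-)).
$$
For the second kind, the same bound follows with $\alpha$ and $\beta$ interchanged. The component therefore contributes at most a constant times the term of $R^-$ in (10). Each parent is used at most twice, which proves (9).

*Step 3: The approximating functions.* If $R$ is not regular, set $L_R=\mu_R-Cw$, with $C$ so large that $L_R\le S$ on $R$. Together with Lemma A.2 (ii), this gives a constant $C_1$ such that every rectangle of the tree satisfies
$$
|L_R-S|\le C_1w,\qquad L_R(\theta,\tau)\le S(\theta,\tau_R+\delta/4)\qquad\text{on }R. \tag{11}
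$$
Stop each branch at its first rectangle with $w\le\eta/(2C_1)$. By (a), internal rectangles have $\delta\gtrsim\eta$. By Lemma A.1 (iii), $w$ tends to zero along repeated bisections of $I$. So the stopped tree is finite, and its leaves partition $R_0$. Define
$$
f_R(\theta,t)=\mathbf 1_I(\theta)\int_J\mathbf 1\{L_R(\theta,\tau)\le t+\eta/2\}\,d\tau,\qquad
f_{U,\eta}=\sum_{R\text{ leaf}}f_R-8-t .
$$
On a leaf, $S\le t$ implies $L_R\le t+\eta/2$, which in turn implies $S\le t+\eta$. Since $|\partial W|\le7$ for $|t|\le2$, integrating (8) over $\tau\in[-8,8)$ gives (2).

For an internal rectangle with children $R'$ and $R''$, put $\Delta_R=f_{R'}+f_{R''}-f_R$. Then
$$
f_{U,\eta}=(f_{R_0}-8-t)+\sum_{R\text{ internal}}\Delta_R,\qquad|\Delta_R|\le C\bar\kappa(R)\,\delta. \tag{12}
$$
The bound is trivial if $\bar\kappa=1$. Otherwise, by Lemma A.2 (iii), the indicators for parent and child can differ only where $|L_R-t-\eta/2|\lesssim\kappa w$. Since $\partial_\tau L_R\gtrsim w/\delta$, these values of $\tau$ form a set of length $O(\kappa\delta)$. Rectangles with $\Delta_R\equiv0$ are omitted from now on.

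*Step 4: The supports.* Suppose $\Delta_R(z)\ne0$, where $z=(\theta,t)$. Then $\theta\in I$, and for some $\tau\in J$ the indicators for $R$ and for a child $R'$ differ. Since $w(R')\le4w$ and $\eta\lesssim w$, it follows from (11) and Lemma A.1 (i) that
$$
\mu_R(\theta)-Cw\le t<S(\theta,\tau_R+\delta/4)\le S(\theta,\tau_R+\delta/2)\le\mu_R(\theta)+Cw. \tag{13}
$$
By (8), for a constant $C_2\ge2C_1$,
$$
[\tau_R+\delta/4,\ \tau_R+\delta/2]\subseteq[\partial W(z),\ \partial W(z+C_2w\mathbf v)]. \tag{14}
$$

The *type* of an internal rectangle is the triple $(\Lambda,\delta,\omega)$, where $\omega$ is the integer power of two with $\omega/2<w\le\omega$. Fix a type. For a given $z$, the intervals on the left of (14) belonging to different rectangles of this type are disjoint. Let $N_R$ be the number of indices $i$ with $\Delta_R(z_i)\ne0$. Since $C_2\omega\ge\eta$, the definition of $\rho$ in (3) gives
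$$
\sum_{R\text{ of this type}}N_R\le\frac4\delta\sum_i\big[\partial W(z_i+C_2\omega\mathbf v)-\partial W(z_i)\big]\lesssim\frac{n\rho\,\omega}\delta. \tag{15}
$$

By (a), (c) and (13), the support of $\Delta_R$ has diameter less than $C_3\sqrt{\omega\delta}$. Consider the half-open squares $B$ of side $2C_3\sqrt{\omega\delta}$ with corners in $C_3\sqrt{\omega\delta}\,\mathbb Z^2$. They depend only on the type. Every point lies in four of them, and the support of each $\Delta_R$ is contained in one of them, denoted by $B(R)$.

Each square equals $B(R)$ for at most $C\Lambda$ rectangles of the type. To see this, note first that only $O(\sqrt{\omega\delta}/\ell)$ intervals $I$ are possible. Fix one of them and a point $\theta\in I$, and list the corresponding intervals $J$ in increasing order. By (c) and (13), the values of $S(\theta,\cdot)$ on all of them lie in one interval of length $O(\sqrt{\omega\delta})$. Except for the first three and the last three in the list, the intervals $7J$ lie in the convex hull of the listed intervals, and they overlap at most seven times. By (b) and the monotonicity of $S$, the list has $O(\sqrt{\omega\delta}/\omega)$ members. This also holds if $\delta=16$, when there is only one $J$. The product of the two counts is $O(\delta/\ell)$, as claimed.

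*Step 5: The random signs.* Let $\mathcal G$ be the class of functions $\phi:[-1,1]^2\to[-1,1]$ whose subgraphs are Boolean combinations of at most $C_4$ half-spaces. For a suitable $C_4$, it contains the zero function, $(f_{R_0}-8-t)/9$, and all $\Delta_R/(C\bar\kappa\delta)$. This is a VC-subgraph class, so its $L^2$ covering numbers at radius $\epsilon\le1$ are at most $(C/\epsilon)^C$ under every probability measure (van der Vaart and Wellner, 1996, Theorem 2.6.7).

Let $B$ be a square containing $N_B\ge1$ of the points $z_i$, and let $N_{B,\phi}$ count those at which $\phi\ne0$. Dudley's entropy bound for subgaussian processes (ibid., Section 2.2) gives, for $k\ge0$,
$$
\Big\|\sup_{\phi\in\mathcal G:\ N_{B,\phi}\le2^{-k}N_B}\Big|\sum_{z_i\in B}\sigma_i\phi(z_i)\Big|\,\Big\|_{L^{48}}\lesssim\big((k+1)2^{-k}N_B\big)^{1/2}. \tag{16}
$$
Put $\gamma=1/24$ and
$$
Y_B=\sup_{\phi\in\mathcal G:\ N_{B,\phi}\ge1}\frac{|\sum_{z_i\in B}\sigma_i\phi(z_i)|^2}{N_{B,\phi}^{1-\gamma}N_B^\gamma},\qquad
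\Theta=\Big(\frac1n\sum_BN_BY_B^{1/\gamma}\Big)^\gamma,
$$
where the sum is over the squares of the given type. Splitting the supremum into dyadic ranges of $N_{B,\phi}$ and using (16) yields
$$
\|Y_B^{1/2}\|_{L^{48}}\lesssim\sum_{k\ge0}(k+1)^{1/2}2^{-k\gamma/2}\lesssim1 .
$$
As $\sum_BN_B\le4n$, Jensen's inequality gives $\mathbb E\,\Theta\le C$. The variable $\Theta=\Theta(\Lambda,\delta,\omega)$ depends on neither $U$ nor $\eta$.

Write $Z_R=\sum_i\sigma_i\Delta_R(z_i)$. By (12), Hölder's inequality, (15) and the count in Step 4,
$$
\begin{aligned}
\sum_{R\text{ of this type}}\frac{Z_R^2}{\bar\kappa^2h}
&\lesssim\frac\delta\omega\sum_RN_R^{1-\gamma}N_{B(R)}^\gamma Y_{B(R)}\\
&\lesssim\frac\delta\omega\Big(\frac{n\rho\,\omega}\delta\Big)^{1-\gamma}(n\Lambda)^\gamma\,\Theta
\ \le\ n\rho\,\Lambda^{1/8}\,\Theta .
\end{aligned}
$$
The last inequality uses $\rho\ge1$ and $\delta/\omega\le\delta^2/h\le\Lambda^2$. The Cauchy–Schwarz inequality and (9) now give
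$$
\Big(\sum_{R\text{ internal}}Z_R\Big)^2\lesssim\sum_{R\text{ internal}}\frac{Z_R^2}{\bar\kappa^2h\Lambda^{1/4}}\lesssim n\rho\sum_{(\Lambda,\delta,\omega)}\Lambda^{-1/8}\,\Theta(\Lambda,\delta,\omega). \tag{17}
$$

Whatever $U$ and $\eta$ are, all types consist of powers of two with
$$
\Lambda\ge1,\qquad c/n\le\omega\le C,\qquad c\,\omega\le\delta\le\Lambda^2\omega .
$$
Extend the last sum in (17) to all such triples. There are $O(\log n)$ values of $\omega$, and for each $\omega$ and $\Lambda$ there are $O(1+\log\Lambda)$ values of $\delta$. The extended sum therefore has expectation $O(\log n)$, and it does not depend on $U$ or $\eta$.

The first term in (12) contributes at most $9\sup_{\phi\in\mathcal G}|\sum_i\sigma_i\phi(z_i)|$, whose second moment is $O(n)$ by the entropy bound (16) with $k=0$. Dividing by $n$ proves (3) with $\mathbb E\,\Xi^2\lesssim\log(n)/n$. ∎

### Proof of Theorem 3.3

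The proof uses a distribution with many optimal menus. Let $\theta$ be uniform on $[0,1]$. Independently, let $t$ be uniform on $(-2,-1)$ with probability $1/2$, and let $t=-1$ otherwise. Let $D$ be the distribution of $x=(\theta,1-\theta)/|t|$, and identify $x$ with $z=(\theta,t)$. Let $D_N$ be the empirical distribution of $N$ independent draws from $D$. Put
$$
\Omega=[0,1]\times[-2,-1],\qquad\Omega_0=[\tfrac14,\tfrac34]\times[-\tfrac32,-\tfrac54],
$$
and let $\mathcal H$ be the class of functions with support in $\Omega_0$ and $1$-Lipschitz gradient.

The following truncation theorem is needed (Liu, 1977; see the appendix of Friesecke et al., 2002). For $u\in W^{2,4}(\Omega)$ and $\lambda>0$, there is a function $u_\lambda$ with
$$
\|u_\lambda\|_{W^{2,\infty}}\le C\lambda,\qquad m(\{u_\lambda\ne u\})\le C\lambda^{-4}\|u\|_{W^{2,4}}^4. \tag{18}
$$

**Lemma B.1.** *For sufficiently large $N$, one has $\mathbb E\sup_{g\in\mathcal H}D_N\partial_tg\ge cr_N$.*

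*Proof.* Identify $[0,1)\times[-2,-1)$ with the flat torus, and let $\nu_k$, $k\in\mathbb Z^2\setminus\{0\}$, be the Fourier coefficients of the restriction of $D_N$ to this set. They are centred and orthogonal, with $\mathbb E|\nu_k|^2=1/(2N)$. Define the real, jointly stationary random fields
$$
\xi(z)=\sum_{k\ne0}e^{-|k|^2/N}\nu_ke^{2\pi\mathrm ik\cdot z},\qquad
\psi(z)=\sum_{k\ne0}\frac{k_2}{2\pi\mathrm i|k|^4}\,e^{-|k|^2/N}\nu_ke^{2\pi\mathrm ik\cdot z}.
$$
Then
$$
\mathbb E[\xi(z)\partial_t\psi(z)]=\frac1{2N}\sum_{k\ne0}\frac{k_2^2}{|k|^4}e^{-2|k|^2/N}\asymp r_N^2,\qquad\mathbb E\|\xi\|_{H^{-1}}^2\lesssim r_N^2 .
$$
At a fixed point, each derivative of $\psi$ of order at most two is an average of $N$ independent centred variables. These have variance $O(\log N)$ by Parseval's identity, and they are bounded by $C\sum_{k\ne0}|k|^{-1}e^{-|k|^2/N}\lesssim N^{1/2}$. The fourth moment of the average is therefore $O(r_N^4)$.

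Fix a smooth, nonzero $\chi\ge0$ supported in the interior of $\Omega_0$, and let $u=\chi\psi$. By stationarity and $\int\partial_t\chi\,dm=0$,
$$
\mathbb E\int\xi\,\partial_tu\,dm\ge cr_N^2,\qquad\mathbb E\|u\|_{W^{2,4}}^4\lesssim r_N^4 .
$$
Take $u_\lambda$ from (18) and multiply it by a fixed smooth cutoff that is supported in $\Omega_0$ and equals one on the support of $\chi$. This preserves (18), and now $u_\lambda/(C\lambda)\in\mathcal H$. The second derivatives of $u$ and $u_\lambda$ agree almost everywhere on $\{u=u_\lambda\}$, so (18) and Hölder's inequality give
$$
\|\nabla^2(u-u_\lambda)\|_{L^2}\lesssim\lambda^{-1}\|u\|_{W^{2,4}}^2 .
$$
Since $|\int\xi\,\partial_t(u-u_\lambda)\,dm|\lesssim\|\xi\|_{H^{-1}}\|\nabla^2(u-u_\lambda)\|_{L^2}$, it follows that
$$
C\lambda\ \mathbb E\sup_{g\in\mathcal H}\int\xi\,\partial_tg\,dm\ \ge\ cr_N^2-C\lambda^{-1}r_N^3 .
$$
Taking $\lambda$ to be a large multiple of $r_N$ shows that the expected supremum is at least $cr_N$.

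For $g\in\mathcal H$, the function $\partial_tg$ is $1$-Lipschitz on the torus and has integral zero. The multiplier $e^{-|k|^2/N}$ corresponds to convolution with a Gaussian kernel of standard deviation $O(N^{-1/2})$. Hence $\int\xi\,\partial_tg\,dm$ and $D_N\partial_tg$ differ by $O(N^{-1/2})=o(r_N)$. ∎

**Lemma B.2.** *One has $\operatorname{Rev}(D)=1/2$, and $\mathbb E\operatorname{Rev}(D_N)\ge1/2+cr_N$ for sufficiently large $N$.*

*Proof.* For a menu $M$, let $U(\theta,t)=\max_{(q,p)\in M}\{\theta q_1+(1-\theta)q_2+tp\}$. The payment is $\partial U$, so
$$
2\operatorname{Rev}(M,D)=\int_0^1\big[U(\theta,-1)+\partial U(\theta,-1)-U(\theta,-2)\big]\,d\theta .
$$
The first two terms add up to $\theta q_1+(1-\theta)q_2\le1$, where $q$ is the allocation selected at $t=-1$. Also $U\ge0$. Thus $\operatorname{Rev}(M,D)\le1/2$, with equality if $q=(1,1)$ is selected at $t=-1$ and $U(\cdot,-2)=0$.

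For $g\in\mathcal H$ and a small absolute constant $c_0>0$, consider the convex function
$$
\Psi_g(z)=\tfrac12+\tfrac3{10}t+c_0\big(|z|^2/2+g(z)\big).
$$
Its tangent planes at points of $\Omega$ have the form $\theta q_1+(1-\theta)q_2+tp$, with $(q_1,q_2,p)$ within $Cc_0$ of $(\frac12,\frac12,\frac3{10})$. They are therefore feasible entries. Together with $(0,0,0)$ and $(1,1,\frac34)$, they form a menu $M^g$ for which
$$
U=\max\{0,\ \Psi_g,\ 1+\tfrac34t\}\qquad\text{on }\Omega .
$$
For small $c_0$, the strictly largest of these three terms is the first at $t=-2$, the second on a neighbourhood of $\Omega_0$, and the third at $t=-1$. Hence $\operatorname{Rev}(M^g,D)=1/2$ and $p_{M^g}=p_{M^0}+c_0\partial_tg$ on $\Omega$. It follows that
$$
\operatorname{Rev}(D_N)\ge D_Np_{M^0}+c_0\sup_{g\in\mathcal H}D_N\partial_tg .
$$
Take expectations and apply Lemma B.1. ∎

To prove the theorem, let $N=Kn$ for a large fixed integer $K$, and take the random distribution $P=D_N$. A sample from $P$ is generated by drawing $n$ indices uniformly from $\{1,\dots,N\}$, independently of the $N$ points. Enlarge the set of drawn indices to exactly $n$ elements by adding the smallest unused ones. Let $D_n'$ be the empirical distribution of the corresponding points. It has the same law as $D_n$.

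Conditionally on the indices, these $n$ points and the randomization of the rule, the menu $\tilde M$ is fixed, and the remaining $N-n$ points are independent with distribution $D$. Therefore
$$
\operatorname{Rev}(\tilde M,D_N)\le\frac1K\operatorname{Rev}(D_n')+\Big(1-\frac1K\Big)\frac12+\zeta,
$$
where $\zeta$ is $1/N$ times the conditionally centred sum of the payments of the remaining points. So $\mathbb E\zeta=0$ and $\mathbb E\zeta^2\lesssim1/n$. The loss in revenue is at least
$$
Y=\Big(\operatorname{Rev}(D_N)-\frac12\Big)-\frac1K\Big(\operatorname{Rev}(D_n')-\frac12\Big)-\zeta .
$$
By Lemma B.2 and the second bound in Theorem 3.2,
$$
\mathbb EY\ge\big(cK^{-1/2}-CK^{-1}\big)r_n,
$$
which is a positive multiple of $r_n$ for large enough $K$.

Changing one point alters $\operatorname{Rev}(D_N)$ by at most $2/N$ and $\operatorname{Rev}(D_n')$ by at most $2/n$. The Efron–Stein inequality thus gives $\operatorname{Var}(Y)\lesssim1/n$. By Chebyshev's inequality, $Y\ge\mathbb EY/2$ with probability at least $1-C/\log n$. This probability includes the draw of $D_N$, so at least one realization $P$ of $D_N$ has the asserted property. ∎
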